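\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\wX}{\widetilde X}
\newcommand{\wC}{\widetilde C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}

\title[Cohomology of log canonical Calabi--Yau varieties]
{Non-rational centers and the cohomology of log canonical Calabi--Yau varieties}
\author{Claude}
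\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that in every dimension $n\ge4$ the numbers $h^i(\cO_X)$,
  $2\le i\le n-2$, of a normal projective log canonical variety with
  $K_X\sim0$ can be prescribed arbitrarily, and that $X$ can be taken
  Cohen--Macaulay exactly when Serre duality allows it. Without the
  Cohen--Macaulay condition, the cohomology ring of any simply connected
  finite complex occurs below the top degree. We also find the sharp
  condition on the dimension of the non-rational centers under which
  Bochner's bound survives for Cohen--Macaulay $X$, and we answer a
  question of Alexeev and Hacon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Log terminal singularities are rational, so the cohomology of the
structure sheaf does not see them. Log canonical (lc) singularities need
not be rational or Cohen--Macaulay (CM). Alexeev and Hacon \cite{AH12}
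measured the local defect by the \emph{non-rational centers} of $X$, the
associated subvarieties of the sheaves $R^if_*\cO_Y$, $i>0$, for a
resolution $f:Y\to X$. The purpose of this paper is to determine the
global effect of these centers when the canonical class is trivial. This
case is also a local one, since the cones over such varieties are basic
examples of lc singularities that are not klt.

\begin{definition}
  An \emph{lc Calabi--Yau variety} is a normal projective variety $X$ with
  lc singularities and $K_X\sim0$. We write $h^i(X)=\dim H^i(X,\cO_X)$.
\end{definition}

If $X$ is klt of dimension $n$, then $H^*(X,\cO_X)$ is conjugate to an
algebra of parallel forms \cite{GKP16,GGK19}. In particular one has
\emph{Bochner's bound} $h^i(X)\le\binom ni$. Reducible varieties obey no
such bound: the Stanley--Reisner scheme of a triangulated oriented closed
manifold has the cohomology of that manifold, and Koll\'ar \cite{Kol11}
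gives normal crossing surfaces with the same property. Normal lc varieties
lie between these two classes. Bernasconi, Filipazzi, Patakfalvi and
Tsakanikas \cite{BFPT24} showed that the Beauville--Bogomolov decomposition
fails for them. On the other hand, their resolutions still satisfy
Bochner's bound (Lemma~\ref{lem:forms}). Our first theorem says that
nothing of this bound is left on $X$ itself.

\begin{theorem}\label{thm:numbers}
  Let $n\ge4$ and let $h_2,\dots,h_{n-2}$ be nonnegative integers. Put
  $h_0=h_n=1$ and $h_1=h_{n-1}=0$.
  \begin{enumerate}
  \item There is an lc Calabi--Yau variety $X$ of dimension $n$ with
    $h^i(X)=h_i$ for all~$i$.
  \item Such an $X$ can be chosen CM, hence Gorenstein, if and only if
    $h_i=h_{n-i}$ for all $i$ and, in case $n\equiv2\pmod 4$, the number
    $h_{n/2}$ is even.
  \item Under the conditions in \textup{(2)}, $X$ can be chosen to be a
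    local complete intersection, provided that $n$ is odd or $h_{n/2}$ is
    even.
  \end{enumerate}
\end{theorem}

The conditions in (2) are those imposed by Serre duality. Thus (2) is the
complete list of the sequences $(h^i(X))$ of Gorenstein lc Calabi--Yau
varieties with $h^1(X)=0$.

\begin{remark}
  The numbers $h^i$ are constant in connected flat projective families of
  lc varieties \cite{KK10}. Hence for each $n\ge4$ there are infinitely
  many classes of Gorenstein lc Calabi--Yau $n$-folds that no chain of such
  families connects to each other or to a klt Calabi--Yau variety.
\end{remark}

The cup product can be prescribed as well.

\begin{theorem}\label{thm:rings}
  Let $\Delta$ be a finite connected simplicial complex with
  $H^1(\Delta,\bQ)=0$. For every $n\gg0$ there is an lc Calabi--Yau variety
  $X$ of dimension $n$ with an isomorphism of graded algebras
  $H^*(X,\cO_X)\cong H^*(\Delta\vee S^n,\bC)$.
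\end{theorem}

The sphere has to be there, because $h^n(X)=1$. By \cite{Qui69}, every
finite dimensional graded commutative $\bQ$-algebra with $A^0=\bQ$ and
$A^1=0$ is of the form $H^*(\Delta,\bQ)$.

These examples need non-rational centers of large dimension, and we can say
exactly how large. As in \cite{AH12}, we call $X$ a $C_c$ variety if
$\depth\cO_{X,x}\ge c$ at all closed points $x$.

\begin{theorem}\label{thm:bochner}
  Let $X$ be an lc Calabi--Yau variety of dimension $n$.
  \begin{enumerate}
  \item If $X$ is $C_c$ and its non-rational centers have dimension $\le s$,
    then $h^i(X)\le\binom ni$ for $i<c-s$.
  \item If $X$ is CM and its non-rational centers have codimension $\ge a$,
    then $h^i(X)\le\binom ni$ for $i<a$ and for $i>n-a$. In particular
    Bochner's bound holds in all degrees if $a>n/2$.
  \item For $2\le a\le n/2$ and $a\le i\le n-a$, the number $h^i(X)$ is
    unbounded among the varieties in \textup{(2)}, even among the local
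    complete intersections.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Parts (1) and (2) follow quickly from a theorem of Campana and P\u aun
  \cite{CP19}; the substance is the sharpness in (3). The range in (1)
  parallels a vanishing theorem of Burke \cite{Bur26} for weight zero
  cohomology, in which $s$ is the dimension of the singular locus.
\end{remark}

Finally we return to the local problem. The main theorem of \cite{AH12}
states that if $(V,B)$ is an lc pair with $\dim V\ge d+2$, and its non-klt
centers have dimension $\ge d$, then $V$ is $C_{d+2}$. At the end of their
introduction, Alexeev and Hacon ask whether it is enough to bound the
dimension of the non-rational centers. This is so for $d=1$, by
\cite[3.1]{Ale08}; see also \cite{Kov11}. No larger value of $d$ gives
anything more.

\begin{theorem}\label{thm:depth}
  For each $n\ge4$ there is an $n$-dimensional lc pair $(V,B)$ such that all
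  non-rational centers of $V$ have dimension $n-2$, but $V$ is not $C_4$.
  For each $n\ge6$ there is an $n$-dimensional lc variety $V$ with $K_V\sim0$
  whose non-rational centers have dimension $\ge n-4$ and which is not $C_4$.
\end{theorem}

All of our varieties are built from a toric variety whose boundary
components are painted in two colors. We remove the boundary by two
operations. The first attaches a Calabi--Yau fiber that degenerates over
the components of one color. It imitates the moment-angle construction of
Davis and Januszkiewicz \cite{DJ91}, with a Fermat hypersurface in place of
the circle. The second blows up a divisor inside the boundary and then
contracts the boundary. It is a global and relative form of the method used
in \cite{Kol11} to prescribe exceptional divisors.

\begin{remark}
  We do not know which algebras $H^*(X,\cO_X)$ occur for Gorenstein $X$, and
  we do not classify the sequences with $h^1(X)\ne0$ or $h^{n-1}(X)\ne0$.
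\end{remark}

\section{Preliminaries}

The ground field is $\bC$. Our terminology for singularities of pairs is
that of \cite{KM98}. The sheaves $R^if_*\cO_Y$, and so the non-rational
centers, can be computed from any proper birational morphism $Y\to X$ such
that $Y$ has rational singularities.

\subsection{Colored toric varieties}

Let $T$ be a smooth projective toric variety of dimension $d\ge2$ with
boundary $\partial T\sim-K_T$. Its fan is the cone over a simplicial
$(d-1)$-sphere $S$, which is the dual complex of $\partial T$. Blowing up an
orbit closure corresponds to the stellar subdivision of a simplex of $S$.

\begin{definition}
  A \emph{coloring} of $T$ assigns to each vertex of $S$ one of the colors
  $1,2$, using both of them. It gives a decomposition $\partial T=B_1+B_2$.
  We let $S_1\subset S$ be the full subcomplex on the vertices of color $1$,
  and put
  \[ a_j=\dim H^j(T,\cO_T(-B_1)). \]
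\end{definition}

The divisor $B_1$ has simple normal crossings and dual complex $S_1$. Its
strata, and $T$ itself, are toric, so their structure sheaves have no higher
cohomology. Hence $H^j(B_1,\cO_{B_1})\cong H^j(S_1,\bC)$. With Serre duality
this gives
\begin{equation}\label{eq:aj}
  a_j=\dim\widetilde H^{j-1}(S_1,\bC),\qquad
  \dim H^j(T,\cO_T(-B_2))=a_{d-j}.
\end{equation}
Since $B_1$ and $B_2$ are nonzero, $a_0=a_d=0$.

\begin{lemma}\label{lem:move}
  Let $\sigma$ be a facet of $S$ with vertices of both colors, and let
  $1\le j\le d-1$. By stellar subdivisions that change $S$ only in the
  interior of $\sigma$, and a choice of colors for the new vertices, one can
  increase $a_j$ by $1$ and keep the other $a_i$ fixed.
\end{lemma}
\begin{proof}
  Call the following a \emph{replacement} of a vertex $x$ of the current
  facet $\tau$: subdivide $\tau$ by a new vertex $w$, and take the facet
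  $(\tau\setminus\{x\})\cup\{w\}$ as the current one. We start with
  $\tau=\sigma$ and fix a vertex $v_0\in\sigma$ of color $1$.

  First replace all other vertices of color $1$ by vertices of color $2$.
  None of the subdivided facets lies in $S_1$, so $S_1$ is unchanged. The
  current facet now has $d-1$ vertices of color $2$. Replace $j$ of them,
  one at a time, by vertices $v_1,\dots,v_j$ of color $1$. Again no
  subdivided facet lies in $S_1$, and the effect on $S_1$ is to attach the
  simplex $\delta=[v_0,\dots,v_j]$ at $v_0$. Finally subdivide $\delta$ by a
  vertex of color $2$. The open star of $\delta$ lies in the interior of
  $\sigma$, because $v_1$ does. This last step removes the interior of
  $\delta$ from $S_1$. Altogether $S_1$ has become
  $S_1\vee\partial\delta$, and \eqref{eq:aj} applies.
\end{proof}

The subdivided $\sigma$ again contains a facet with vertices of both colors,
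so the lemma can be applied repeatedly inside $\sigma$.

\begin{proposition}\label{prop:toric}
  Let $d\ge2$. Every sequence $a_1,\dots,a_{d-1}$ of nonnegative integers is
  realized by a colored toric variety $T$ of dimension $d$.

  Suppose that $d=2e$, that $a_j=a_{d-j}$ for all $j$, and that $a_e$ is
  odd. Then we can arrange that the involution exchanging the two factors of
  the torus $\mathbb G_m^e\times\mathbb G_m^e$ extends to an involution
  $\iota$ of $T$ with $\iota(B_1)=B_2$.
\end{proposition}
\begin{proof}
  For $T=\bP^d$ with $B_1$ a hyperplane, all $a_j$ vanish. So the first
  statement follows from Lemma~\ref{lem:move}.

  For the second, start from $\bP^e\times\bP^e$, with $B_i$ the pullback of
  the boundary of the $i$-th factor. Here $a_e=1$ and the other $a_j$
  vanish. Let $\sigma$ be the facet of a torus fixed point off the diagonal.
  It has vertices of both colors, and $\iota\sigma\ne\sigma$. Each time we
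  apply Lemma~\ref{lem:move} inside $\sigma$, we make the mirror
  subdivisions inside $\iota\sigma$, with the colors exchanged. The fan
  stays invariant under $\iota$. By \eqref{eq:aj}, the two operations
  together add $1$ to $a_j$ and $1$ to $a_{d-j}$; for $j=e$ they add $2$ to
  $a_e$. This produces all the required sequences.
\end{proof}

\subsection{Stanley--Reisner schemes}

Let $\Delta$ be a simplicial complex with vertices in $\{0,\dots,N\}$. Each
simplex $\sigma$ spans a coordinate subspace $\bP_\sigma\subset\bP^N$. The
reduced union $W_\Delta=\bigcup_{\sigma\in\Delta}\bP_\sigma$ is seminormal.
The next fact is well known; we include the argument in order to keep track
of products.

\begin{lemma}\label{lem:SR}
  $H^*(W_\Delta,\cO_{W_\Delta})\cong H^*(\Delta,\bC)$ as graded algebras.
\end{lemma}
\begin{proof}
  Identify $\Delta$ with the set of points of $W_\Delta$ with nonnegative
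  real coordinates. Using the constant sheaf in the Zariski topology, we get
  algebra homomorphisms
  \[ H^*(\Delta,\bC)\longleftarrow H^*_{\rm Zar}(W_\Delta,\bC)
     \longrightarrow H^*(W_\Delta,\cO_{W_\Delta}). \]
  For a simplex all three algebras are $\bC$. Otherwise
  $\Delta=\Delta'\cup\Delta''$ for two proper subcomplexes, and
  $W_{\Delta'}\cap W_{\Delta''}=W_{\Delta'\cap\Delta''}$ as schemes. The three
  Mayer--Vietoris sequences and induction show that both maps are bijective.
\end{proof}

\subsection{Forms on a resolution}

We use the following case of a theorem of Campana and P\u aun.

\begin{theorem}[{\cite[1.3]{CP19}}]\label{thm:CP}
  Let $E$ be a reduced simple normal crossing divisor on a smooth projective
  variety $Y$, with $K_Y+E$ pseudoeffective. Then every torsion free
  quotient of a tensor power of $\Omega^1_Y(\log E)$ has nonnegative degree
  on every movable curve class.
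\end{theorem}

\begin{lemma}\label{lem:forms}
  If $f:Y\to X$ is a projective resolution of an lc Calabi--Yau $n$-fold,
  then $h^i(Y)\le\binom ni$ for all $i$.
\end{lemma}
\begin{proof}
  We may assume that the exceptional locus $E$ is a simple normal crossing
  divisor. Then $K_Y+E$ is linearly equivalent to an effective exceptional
  divisor. Take degrees with respect to $(f^*H)^{n-1}$, with $H$ ample. The
  bundle $\Omega_Y^i(\log E)$ has degree $0$. Let $\cG$ be the saturation of
  the subsheaf generated by its global sections, and let $\rho\le\binom ni$
  be its rank. By Theorem~\ref{thm:CP}, $\deg\cG\le0$.

  Choose generically independent sections $s_1,\dots,s_\rho$. The zero
  divisor of the section $s_1\wedge\dots\wedge s_\rho$ of $\det\cG$ has
  degree $\le0$, so it is exceptional. Any other section is
  $\sum\varphi_ls_l$ with rational functions $\varphi_l$, and by Cramer's
  rule these have poles only along $E$. As $X$ is normal and projective,
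  they are constant. Therefore $h^i(Y)=\dim H^0(Y,\Omega^i_Y)\le\rho$.
\end{proof}

\section{Two ways to remove a boundary}

\subsection{Fermat fibrations}

Fix $r\ge1$ and let
\[ \Phi=\{u_0^{r+2}+\dots+u_{r+1}^{r+2}=0\}\subset\bP^{r+1}. \]
This is a smooth variety with $K_\Phi\sim0$, and $H^*(\Phi,\cO_\Phi)$ is
$\bC$ in degrees $0$ and $r$ and vanishes otherwise. Let $T$ be a smooth
projective toric variety and split its boundary as
$\partial T=G_0+G_1+\dots+G_k$, where $G_0$ may be zero. Let $g_j$ be the
canonical section of $\cO_T(G_j)$.

For $1\le j\le k$ consider
$P_j=\Proj_T\Sym\bigl(\cO_T(-G_j)^{\oplus(r+1)}\oplus\cO_T\bigr)$. Its
homogeneous coordinates are sections $x_0,\dots,x_r$ of
$\cO(1)\otimes\cO_T(G_j)$ and a section $z$ of $\cO(1)$. Put
\[ X_j=\{x_0^{r+2}+\dots+x_r^{r+2}+(g_jz)^{r+2}=0\}\subset P_j . \]

\begin{definition}
  The \emph{Fermat fibration} of $G_1,\dots,G_k$ is
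  \[ \pi:X=X_1\times_T\dots\times_TX_k\to T. \]
  We denote by $\Sigma_j\subset X$ the preimage of the subscheme
  $\{x_0=\dots=x_r=g_j=0\}$ of $X_j$. For $J\subset\{1,\dots,k\}$ we set
  $\Sigma_J=\bigcap_{j\in J}\Sigma_j$ and $G_J=\sum_{j\in J}G_j$.
\end{definition}

Over the open torus of $T$, the maps $(x_0:\dots:x_r:g_jz)$ identify $X$
with $T\times\Phi^k$.

\begin{proposition}\label{prop:fermat}
  With this notation:
  \begin{enumerate}
  \item $X$ is a normal projective local complete intersection, the pair
    $(X,\pi^*G_0)$ is lc, and $K_X+\pi^*G_0\sim0$.
  \item $\pi$ is flat and
    $R\pi_*\cO_X\cong\bigoplus_J\cO_T(-G_J)[-r|J|]$.
  \item The non-rational centers of $X$ are the irreducible components of
    the $\Sigma_J$, $J\ne\emptyset$. They have codimension $(r+1)|J|$.
  \item If $G_1\cap\dots\cap G_k\ne\emptyset$ and $f:Y\to X$ is a resolution,
    then the natural maps $H^q(Y,\cO_Y)\to H^0(X,R^qf_*\cO_Y)$ are injective.
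  \end{enumerate}
\end{proposition}
\begin{proof}
  Every fiber of $\pi_j:X_j\to T$ is a hypersurface. So $\pi$ is flat and $X$
  is a local complete intersection. It is irreducible because the generic
  fiber is. By the Jacobian criterion, $\pi$ is smooth outside
  $\bigcup\Sigma_j$. The scheme $\Sigma_J$ is the fiber product over $T$ of
  $\bigcap_{j\in J}G_j$ and of the $X_j$ with $j\notin J$. Hence it is CM of
  pure codimension $(r+1)|J|$, or empty. In particular $X$ is smooth in
  codimension $1$, and so it is normal.

  We have $\omega_{P_j/T}=\cO(-r-2)\otimes\cO_T(-(r+1)G_j)$, so the ideal
  sheaf of $X_j$ is $\omega_{P_j/T}\otimes\cO_T(-G_j)$. Adjunction gives
  $\omega_{X_j/T}=\pi_j^*\cO_T(G_j)$, and therefore
  $K_X+\pi^*G_0\sim\pi^*(K_T+\partial T)\sim0$. Pushing forward the ideal
  sequence gives a triangle
  \[ \cO_T\to R\pi_{j*}\cO_{X_j}\to\cO_T(-G_j)[-r]\xrightarrow{+1}. \]
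  It is split by the section $(1:\zeta:0:\dots:0)$ of $\pi_j$, where
  $\zeta^{r+2}=-1$. Now (2) follows from the K\"unneth formula.

  Next we construct a partial resolution. Let $C\subset\bA^{r+2}$ be the
  affine cone over $\Phi$, and let $\nu:\wC\to C$ be the blowup of the
  vertex, with exceptional divisor $E\cong\Phi$. Then
  $K_{\wC}+E=\nu^*K_C$. The only nonzero higher direct image of $\cO_{\wC}$
  is $R^r\nu_*\cO_{\wC}=H^r(\Phi,\cO_\Phi)$, of length one. Map $C$ to
  $\bA^1$ by the last coordinate. On $\wC$ this function is locally
  $\lambda y$, where $\lambda$ is an equation of $E$, and $y$ is either a
  unit or an equation of the smooth divisor $\{u_{r+1}=0\}\subset\Phi$.

  Locally over $T$, the chart $z\ne0$ of $X_j$ is $T\times_{\bA^1}C$, where
  $T$ is mapped to $\bA^1$ by $g_j$. This map is flat near $G_j$. So the
  blowup $\wX_j$ of $X_j$ along $\{x_0=\dots=x_r=g_j=0\}$ is there equal to
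  $T\times_{\bA^1}\wC$. It is flat over $T$ and has a morphism to $\Phi$. Let
  \[ \mu:\wX=\wX_1\times_T\dots\times_T\wX_k\to X \]
  be the resulting birational morphism, and let $E_j$ be the pullback of $E$
  from the $j$-th factor. Relative dualizing sheaves of flat Gorenstein
  morphisms commute with base change, so $K_{\wX}+\sum E_j=\mu^*K_X$.

  The $g_j$, $0\le j\le k$, are locally products of pairwise disjoint sets of
  coordinates on $T$. Near $E_j$ the factor $\wX_j$ is given by the equation
  $\lambda y=g_j$, and away from $E_j$ it is smooth over $T$. Thus
  $(\wX,\sum E_j+\mu^*\pi^*G_0)$ is locally analytically a product of a
  reduced normal crossing pair and of pairs
  \[ \bigl(\{\lambda y=t_1\cdots t_l\},\ \{\lambda=0\}\bigr). \]
  This product is a normal toric variety with a reduced invariant divisor.
  So the pair is lc, which proves (1), and $\wX$ has rational singularities.
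  We may therefore use $\mu$ in place of $f$ in (3) and (4).

  The morphism $\wX\to T\times\Phi^k$ is birational, so
  $H^*(\wX,\cO_{\wX})=H^*(\Phi^k,\cO_{\Phi^k})$. This space has a basis of
  classes $\alpha_J$ of degree $r|J|$, where $\alpha_J$ is the product of the
  top classes of the factors $j\in J$. We claim that the $\alpha_J$ induce
  isomorphisms
  \begin{equation}\label{eq:direct}
    \bigoplus_{r|J|=q}\cO_{\Sigma_J}\ \cong\ R^q\mu_*\cO_{\wX}.
  \end{equation}
  Let $p\in X$ and $I=\{j: p\in\Sigma_j\}$. The $g_j$ with $j\in I$ form a
  regular sequence at $\pi(p)$, so they define a flat map to $\bA^I$ near
  that point. Hence a neighborhood of $p$ is flat over $C^I$, and over it
  $\mu$ is the base change of $\wC^I\to C^I$. By the K\"unneth formula and
  flat base change, $R^q\mu_*\cO_{\wX}$ is near $p$ the direct sum of the
  $\cO_{\Sigma_J}\cdot\alpha_J$ with $J\subset I$ and $r|J|=q$. For
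  $j\notin I$, the $j$-th map $\wX\to\Phi$ factors through $X$ near $p$. So
  each $\alpha_J$ with $j\in J$ vanishes over a small affine neighborhood of
  $p$. This proves \eqref{eq:direct}.

  Since $\Sigma_J$ is CM, it has no embedded points, and (3) follows. Under
  the assumption of (4) all the $\Sigma_J$ are nonempty, so by
  \eqref{eq:direct} the images of the $\alpha_J$ are linearly independent.
\end{proof}

\begin{example}\label{ex:two}
  Let $T$ be a colored toric variety of dimension $d$, and take $G_1=B_1$,
  $G_2=B_2$, $G_0=0$. Then $X$ is an lc Calabi--Yau variety of dimension
  $n=d+2r$. The summands $J=\emptyset$ and $J=\{1,2\}$ contribute to
  $H^*(X,\cO_X)$ only in degrees $0$ and $n$. So for $0<i<n$, pullback gives
  $H^i(X,\cO_X)=H^i(X_1,\cO_{X_1})\oplus H^i(X_2,\cO_{X_2})$, and by
  \eqref{eq:aj}
  \begin{equation}\label{eq:h}
    h^i(X)=a_{i-r}+a_{n-i-r}.
  \end{equation}
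  For instance, let $r=1$ and let $T$ be a surface whose boundary is a cycle
  of $2m$ curves of alternating colors. Then $X$ is a fourfold with
  $h^2(X)=2m-2$. Its worst singularities are products of two cones over a
  plane cubic.
\end{example}

\begin{remark}
  If $r=1$ and the $G_j$ are all the prime components of $\partial T$, then
  Proposition~\ref{prop:fermat}(2) and the argument for \eqref{eq:aj} express
  $H^*(X,\cO_X)$ as a sum over the full subcomplexes of $S$. This is
  Hochster's formula for the cohomology of the moment-angle manifold of $S$;
  see \cite{BP15}.
\end{remark}

\subsection{Contracting the boundary}

\begin{proposition}\label{prop:contract}
  Let $V$ be a normal projective Gorenstein variety of dimension $n\ge2$.
  Let $D\ne0$ be an effective Cartier divisor such that $(V,D)$ is lc and
  $K_V+D\sim0$. Let $\phi:V\to\bP^N$ be a morphism with
  $\dim\phi(D)\le n-2$, and let $D\to W\to\bP^N$ be the Stein factorization
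  of $\phi|_D$. Then there is an lc Calabi--Yau variety $X$ of dimension $n$
  that contains $W$ as a closed subscheme and satisfies
  \[ H^i(X,\cI_W)\cong H^i(V,\cO_V(-D))\qquad\text{for all }i. \]
\end{proposition}
\begin{proof}
  Put $A=\phi^*\cO(1)$. By Fujita's vanishing theorem \cite[1.4.35]{Laz04}
  there is a very ample divisor $H$ such that $H+D-A$ is very ample and
  \begin{equation}\label{eq:fujita}
    H^i(V,\cO_V(lH))=H^i(D,\cO_D(lH+jA))=0
    \qquad\text{for } i>0,\ l\ge1,\ j\ge0.
  \end{equation}
  Let $\Gamma\in|H+D-A|$ be general, and let $\beta:V'\to V$ be the blowup of
  $D\cap\Gamma$, with exceptional divisor $F$. If $\delta$ and $\gamma$ are
  equations of $D$ and $\Gamma$, then $V'$ is the divisor
  $\{\delta u=\gamma v\}$ in a $\bP^1$-bundle over $V$ with coordinates
  $(u:v)$. So $V'$ is Gorenstein and $R\beta_*\cO_{V'}=\cO_V$. The Cartier
  divisors $D'=\{v=0\}$ and $\Gamma'=\{u=0\}$ on $V'$ are disjoint, $\beta$
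  maps $D'$ isomorphically onto $D$, and
  \[ \beta^*D=D'+F,\qquad \beta^*\Gamma=\Gamma'+F. \]
  The divisor $D$ is reduced, as $(V,D)$ is lc. So at the generic points of
  $D\cap\Gamma$ we are blowing up a smooth center of codimension $2$ in a
  smooth variety. It follows that $V'$ is normal and that
  $K_{V'}+D'=\beta^*(K_V+D)\sim0$. In particular $(V',D')$ is lc.

  The divisor
  \[ L=\beta^*H+D'\sim\beta^*A+\Gamma' \]
  is big. It is base point free because $D'\cap\Gamma'=\emptyset$, and
  $L|_{D'}\cong A|_D$. Let $f:V'\to X$ be the birational morphism onto a
  normal projective variety given by the Stein factorization of $|L|$. A
  curve not contained in $D'$ has positive degree on $L$: either its image
  in $V$ is a curve, or it is a fiber of $\beta$ and meets $D'$. So $f$ is an
  isomorphism outside $D'$, and $\dim f(D')=\dim\phi(D)\le n-2$. A rational
  $n$-form with divisor $-D'$ on $V'$ thus has divisor $0$ on $X$. Hence
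  $K_X\sim0$ and $K_{V'}+D'=f^*K_X$, so $X$ is an lc Calabi--Yau variety.

  For $m\ge1$, filter $\cO_{V'}(mL-D')$ by the subsheaves
  $\cO_{V'}(m\beta^*H+jD')$, $0\le j\le m-1$. The graded pieces are
  $\beta^*\cO_V(mH)$ and $\cO_D((m-j)H+jA)$ for $1\le j\le m-1$. By
  \eqref{eq:fujita}, $H^i(V',\cO_{V'}(mL-D'))=0$ for $i>0$. As $L$ is the
  pullback of an ample divisor on $X$, taking $m\gg0$ gives
  \[ R^if_*\cO_{V'}(-D')=0\qquad\text{for }i>0. \]
  So $\cO_X\to f_*\cO_{D'}$ is onto. That is, $f_*\cO_{D'}$ is the structure
  sheaf of the closed subscheme with ideal $f_*\cO_{V'}(-D')$. By the
  projection formula this subscheme is
  $\Proj\bigoplus_{m\ge0}H^0(D,\cO_D(mA))=W$. Finally,
  \[ H^i(X,\cI_W)=H^i(V',\cO_{V'}(-D'))\cong H^i(V,\cO_V(-D)), \]
  where the last step uses $R\beta_*\cO_{V'}=\cO_V$, $D'\cong D$ and the five
  lemma.
\end{proof}

We will always use the two constructions together, in the following form.

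\begin{lemma}\label{lem:both}
  Let $T$ be a colored toric variety of dimension $n-1$, and let
  $\phi:T\to\bP^N$ be a morphism with $\dim\phi(B_1)\le n-2$. Let
  $B_1\to W\to\bP^N$ be the Stein factorization. Then there is an lc
  Calabi--Yau $n$-fold $X\supset W$ with $\dim H^i(X,\cI_W)=a_i$ for $i<n$
  and $\dim H^n(X,\cI_W)=1$.
\end{lemma}
\begin{proof}
  Let $\pi:V\to T$ be the Fermat fibration with $r=k=1$, $G_1=B_2$ and
  $G_0=B_1$, and put $D=\pi^*B_1$. By Proposition~\ref{prop:fermat}(2) and
  the projection formula, $\pi_*\cO_D=\cO_{B_1}$ and
  \[ H^i(V,\cO_V(-D))=H^i(T,\cO_T(-B_1))\oplus H^{i-1}(T,\omega_T). \]
  The last term is $\bC$ for $i=n$ and is zero otherwise. Now apply
  Proposition~\ref{prop:contract} to $(V,D)$ and $\phi\circ\pi$.
\end{proof}

\section{The groups $H^i(X,\cO_X)$ and the proofs of the main theorems}

\subsection{The range of Bochner's bound}

\begin{proof}[Proof of Theorem~\ref{thm:bochner}]
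  Let $f:Y\to X$ be a projective resolution, let $Z$ be the union of the
  non-rational centers, and put $U=X\setminus Z$. If $\xi\in Z$ is a scheme
  point and $x$ is a closed point of its closure, then
  \[ \depth\cO_{X,\xi}\ \ge\ \depth\cO_{X,x}-\dim\overline{\{\xi\}}\ \ge\ c-s. \]
  So for $i<c-s$ we have $H^i_Z(X,\cO_X)=0$, and the map
  \[ H^i(X,\cO_X)\to H^i(U,\cO_U)=H^i(f^{-1}(U),\cO_Y) \]
  is injective. It factors through $H^i(Y,\cO_Y)$, and so (1) follows from
  Lemma~\ref{lem:forms}. Part (2) is the case $c=n$, $s=n-a$, combined with
  Serre duality.

  For (3), use Example~\ref{ex:two} with $r=a-1$ and $d=n-2r\ge2$. By
  Proposition~\ref{prop:fermat}(3), the non-rational centers have
  codimension $a$ or $2a$. If $a\le i\le n-a$, then $1\le i-r\le d-1$. By
  Proposition~\ref{prop:toric} we can make $a_{i-r}$ as large as we like, and
  $h^i(X)\ge a_{i-r}$ by \eqref{eq:h}.
\end{proof}

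\subsection{Cones}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
  Let $T$ be a colored toric variety with $a_1=1$, and take $r=1$. For the
  first statement let $\dim T=n-2$, and let $X$ be the Fermat fibration of
  $G_1=B_1$, with $G_0=B_2$. For the second let $\dim T=n-3$, and let $X$ be
  as in Example~\ref{ex:two}. In both cases $\dim X=n-1$ and
  $h^2(X)\ge a_1=1$. The non-rational centers of $X$ have codimension $2$ in
  the first case, and $2$ or $4$ in the second. Since $\partial T$ is
  connected, $B_1$ meets $B_2$. So Proposition~\ref{prop:fermat}(4) applies
  in both cases.

  Let $f:Y\to X$ be a resolution. Choose an ample line bundle $L$ on $X$ such
  that the sheaves $R^qf_*\cO_Y\otimes L^m$ have no higher cohomology for
  $q\ge0$ and $m\ge1$. Let $V=\Spec\bigoplus_{m\ge0}H^0(X,L^m)$, with vertex
  $v$, and let $B$ be the cone over $\pi^*G_0$. Then $(V,B)$ is lc and
  $K_V+B\sim0$ \cite[3.1 and 3.14]{Kol13}. In the second case $B=0$. The group
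  $H^3_v(\cO_V)=\bigoplus_{m\in\bZ}H^2(X,L^m)$ is nonzero, so $V$ is not
  $C_4$.

  The line bundle $\Spec_Y\bigoplus_{m\ge0}f^*L^m$ is a resolution of $V$. The
  $q$-th direct image of its structure sheaf corresponds to the source of
  the module homomorphism
  \[ \bigoplus_{m\ge0}H^q(Y,f^*L^m)\longrightarrow
     \bigoplus_{m\in\bZ}H^0(X,R^qf_*\cO_Y\otimes L^m). \]
  This homomorphism is bijective in degrees $m\ge1$ by the choice of $L$,
  and injective in degree $0$ by Proposition~\ref{prop:fermat}(4). Its target
  is the module of sections of the pullback of $R^qf_*\cO_Y$ to the
  $\mathbb G_m$-bundle $V\setminus\{v\}$. So $v$ is not an associated point
  of the source, and the non-rational centers of $V$ are the cones over
  those of $X$. They have the same codimensions.
\end{proof}

\subsection{Prescribing the ring}

The plan is to find a divisor $B_1$ that is acyclic and yet maps onto
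$W_\Delta$ with connected fibers.

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
  Let $\{0,\dots,N\}$ be the vertices of $\Delta$, and let
  $\sigma_0,\dots,\sigma_m$ be its maximal simplices. For a nonempty set
  $\tau\subset\{0,\dots,m\}$ put $\sigma(\tau)=\bigcap_{l\in\tau}\sigma_l$.
  The sets $\tau$ with $\sigma(\tau)\ne\emptyset$ form the nerve of the cover
  of $\Delta$ by the $\sigma_l$. The nerve is homotopy equivalent to
  $\Delta$. So its $1$-skeleton is a connected graph whose rational cycles
  are spanned by the boundaries of the triangles of the nerve. Choose
  triangles whose boundaries form a basis, and let $\Lambda$ be the union of
  the $1$-skeleton and these triangles. Then $\Lambda$ is $\bQ$-acyclic.

  Let $M\ge\max(m,N,3)$ be any integer, put $n=N+M+1$, and set
  \[ Z=\bigcup_{\tau\in\Lambda}Z_\tau\ \subsetneq\ \bP^N\times\bP^M,
     \qquad Z_\tau=\bP_{\sigma(\tau)}\times\bP_\tau. \]
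  Choose a birational toric morphism $T\to\bP^N\times\bP^M$, with $T$ smooth
  and projective, such that the reduced preimage of $Z$ is a divisor $B_1$.
  Let $\phi:T\to\bP^N$ be the first projection.

  We claim that the dual complex $S_1$ of $B_1$ is $\bQ$-acyclic. Let
  $U\subset S$ be the union of the open simplices whose orbits lie in $B_1$.
  These are the simplices with a vertex in $S_1$, so $U$ deformation retracts
  to $S_1$. Now $S$ is a subdivision of the sphere of $\bP^N\times\bP^M$, and
  $U=\bigcup U_\tau$, where $U_\tau$ is the open star, in that coarser sphere,
  of the simplex corresponding to $Z_\tau$. An intersection of some of the
  $U_\tau$ is empty or is again an open star. It is nonempty exactly when
  the corresponding $Z_\tau$ meet, that is, when the convex polytopes
  $\sigma(\tau)\times\tau$ meet. By the nerve theorem, $U$ is homotopy
  equivalent to
  \[ R=\bigcup_{\tau\in\Lambda}\sigma(\tau)\times\tau\subset\Delta\times\Lambda. \]
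  The fiber of the proper map $R\to\Lambda$ over an interior point of $\tau$
  is the simplex $\sigma(\tau)$. So $H^*(R,\bQ)=H^*(\Lambda,\bQ)=\bQ$, which
  proves the claim. In particular $B_1\ne\partial T$, so $B_1$ defines a
  coloring, and all the $a_i$ vanish by \eqref{eq:aj}.

  Next we find the Stein factorization of $\phi|_{B_1}$. Its image is
  $W_\Delta$. Let $w\in W_\Delta$ be a point whose nonzero coordinates are
  indexed by $\sigma$. The fiber of $Z$ over $w$ is the union of the
  $\bP_\tau$ with $\tau\in\Lambda$ and $\sigma\subset\sigma(\tau)$. Each of
  these contains a coordinate point $\bP_{\{l\}}$ with
  $\sigma\subset\sigma_l$. Any two such points are joined by a line in the
  fiber, because $\Lambda$ contains all the edges of the nerve. So the
  fibers of $Z\to W_\Delta$ are connected. Those of $B_1\to Z$ are connected
  by Zariski's main theorem. Hence the finite part $W\to W_\Delta$ of the
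  Stein factorization is bijective. As $W$ is reduced and $W_\Delta$ is
  seminormal, $W=W_\Delta$.

  We have $\dim W\le N\le n-2$. Lemma~\ref{lem:both} gives an lc Calabi--Yau
  $n$-fold $X\supset W$ such that $H^i(X,\cI_W)$ is zero for $i<n$ and is
  $\bC$ for $i=n$. So the algebra homomorphism
  $H^*(X,\cO_X)\to H^*(W,\cO_W)$ is bijective in degrees $<n$, and
  $H^n(X,\cO_X)=\bC$. Since $n>2N$, no nonzero product of classes of
  positive degree lies in degree $n$. The theorem now follows from
  Lemma~\ref{lem:SR}.
\end{proof}

\subsection{Prescribing the dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:numbers}]
  (1) By Proposition~\ref{prop:toric} there is a colored toric variety of
  dimension $n-1$ with $a_i=h_i$ for $1\le i\le n-1$. As $a_1=0$, the divisor
  $B_1$ is connected. Apply Lemma~\ref{lem:both} with $\phi$ constant. Then
  $W$ is a point, so $h^i(X)=\dim H^i(X,\cI_W)=h_i$ for all $i\ge1$.

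  (3) Choose a colored toric variety of dimension $d=n-2$ with
  \[ a_{i-1}=\begin{cases} h_i & \text{if } 2\le i<n/2,\\
       h_i/2 & \text{if } i=n/2,\\
       0 & \text{if } n/2<i\le n-2,\end{cases} \]
  and let $X$ be as in Example~\ref{ex:two}, with $r=1$. It is a local
  complete intersection, and \eqref{eq:h} gives
  $h^i(X)=a_{i-1}+a_{n-i-1}=h_i$ for $0<i<n$.

  (2) If $X$ is CM, then by Serre duality the cup product
  \[ H^i(X,\cO_X)\times H^{n-i}(X,\cO_X)\to H^n(X,\cO_X)\cong\bC \]
  is a perfect pairing. It is alternating if $i=n/2$ is odd. So the
  conditions are necessary.

  By (3), it remains to treat the case where $4\mid n$ and $h_{n/2}$ is odd.
  Write $n-2=2e$, so that $e$ is odd. Use the second part of
  Proposition~\ref{prop:toric} to find $(T,\iota)$ of dimension $2e$ with
  $a_{i-1}=h_i$ for all $2\le i\le n-2$. Let $X'=X_1\times_TX_2$ be as in
  Example~\ref{ex:two}, with $r=1$. Since $\iota$ exchanges $B_1$ and $B_2$,
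  it lifts to an involution $\iota'$ of $X'$ that exchanges the two factors.
  On the birational model $T\times\Phi\times\Phi$ it is
  $(t,p,q)\mapsto(\iota t,q,p)$.

  Let $\eta_T$ be the invariant volume form of the torus, and let $\eta_1$,
  $\eta_2$ be the pullbacks of a nonzero $1$-form on the elliptic curve $\Phi$
  from the two factors. By the adjunction computation in
  Proposition~\ref{prop:fermat}, $\eta_j$ is $g_j$ times a local generator of
  $\omega_{X_j/T}$. So $\eta=\eta_T\wedge\eta_1\wedge\eta_2$ generates
  $\omega_{X'}$. The involution multiplies $\eta_T$ by $(-1)^e=-1$ and
  $\eta_1\wedge\eta_2$ by $-1$, so it fixes $\eta$. It therefore fixes no
  divisor pointwise, since at a general point of such a divisor it would act
  by $-1$ on the fiber of $\omega_{X'}$.

  Thus $X'\to X=X'/\iota'$ is \'etale in codimension $1$, and $\eta$ descends
  to a generator of $\omega_X$. The normal projective variety $X$ is lc by
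  \cite[5.20]{KM98}, and it is CM, being a finite quotient of a CM variety
  in characteristic $0$. For $0<i<n$, the involution exchanges the two
  summands of
  $H^i(X',\cO_{X'})=H^i(X_1,\cO_{X_1})\oplus H^i(X_2,\cO_{X_2})$. Taking
  invariants, we get $h^i(X)=h^i(X_1)=a_{i-1}=h_i$.
\end{proof}

\end{document}
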